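\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Long gaps between sums of a prime and a power of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each fixed $a\ge 2$, we find $\gg \log_2X\,\log_3X/\log_4X$ consecutive integers in $[1,X]$, none of which is the sum of a prime and a power of $a$. Here $\log_r$ is the $r$-fold iterated logarithm. The previous record, due to Radomskii, was $\gg\log_2X$. We construct a partial covering by congruences in which each prime serves many consecutive integers at once, by way of runs of consecutive power residues. One step uses the recently proved extended Riemann hypothesis. With classical estimates in its place we obtain $\gg\log_2X\,\log_4X/\log_5X$, which still improves the record by an unbounded factor.
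\end{abstract}

\maketitle

\section{Introduction}

In 1934, Romanoff \cite{rom} proved that for every integer $a\ge2$ the set
$$\mathcal R_a:=\{p+a^k: p\text{ prime},\ k\ge0\}$$
has positive lower density. In the other direction, Erd\H{o}s \cite{erdos} constructed from covering congruences an arithmetic progression of odd numbers which is disjoint from $\mathcal R_2$. It is natural to ask how long the gaps in $\mathcal R_a$ can be. Let $G_a(X)$ be the largest number of consecutive integers in $[1,X]$ lying outside $\mathcal R_a$, and write $\log_r$ for the $r$-fold iterated logarithm.

Kalmynin and Konyagin (see \cite[\S1]{rad}) showed that the gaps in $\mathcal R_2$ are unbounded, and that in fact
$$G_2(X)\gg\frac{\log_2X}{\log_3X}.$$
Radomskii, adapting the sieve weights introduced in \cite{lg} for long gaps between primes, removed the denominator. This is the best bound in the literature.

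\begin{theorem}[\cite{rad}]\label{old}
For every $a\ge2$ and all large $X$, one has $G_a(X)\gg_a\log_2X$.
\end{theorem}

The proof of Theorem \ref{old} uses nothing about the powers of $a$ except that there are $O(\log X)$ of them up to $X$. The quantity $\log_2X$ is the Mertens factor which one gains by sieving out a random residue class modulo each prime of size $O(\log X)$. We show that the multiplicative structure of the powers allows one to go beyond this factor.

\begin{theorem}\label{main}
Let $K\ge2$ be an integer and let $0<\eps<1$. There is a constant $c=c(K,\eps)>0$ such that the following holds for all large $X$. Every subinterval of $[1,X]$ of length $X^\eps$ contains a block of at least
\begin{equation}\label{strong}
c\,\frac{\log_2X\,\log_3X}{\log_4X}
\end{equation}
consecutive integers $n$ such that $|n-ja^k|$ is composite for all integers $a,j,k$ with $2\le a\le K$, $1\le|j|\le K$ and $0\le k\le K\log X$.
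\end{theorem}

If $p+a^k\le X$ then $k\le a\log X$. So the case $K=a$, $j=1$ gives

\begin{corollary}\label{gaps}
For every $a\ge2$ and all large $X$, one has
$$G_a(X)\gg_a\frac{\log_2X\,\log_3X}{\log_4X}.$$
\end{corollary}

The only input to the proof which is not classical is the extended Riemann hypothesis (ERH): for every number field $F$, all zeros of $\zeta_F(s)$ with $0<\Re s<1$ have $\Re s=\frac12$. This was proved in December 2026 in \cite{erh}; see also \cite[Theorem 1.1]{liu}. As these works are very recent, we prove at the same time a version which is independent of them.

\begin{theorem}\label{classical}
Without any appeal to ERH, Theorem \ref{main} holds with \eqref{strong} replaced by $c\log_2X\,\log_4X/\log_5X$. In particular, $G_a(X)/\log_2X\to\infty$ for every $a\ge2$.
\end{theorem}

These results do not determine the order of magnitude of $G_a(X)$, which remains open; see Section \ref{remarks}.

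We now describe the argument. We look for $N$ such that $N+h-a^k$ has a small prime factor for all $1\le h\le H$ and all $k\ll\log X$. Most pairs $(h,k)$ are covered by congruences on $N$, and the rest are left to a sieve. Partial coverings of this kind, built from primes modulo which $a$ has small order, are due to Tao \cite{tao}; see also Pan \cite{pan}. In \cite{tao} each prime is assigned to a single exponential sequence. Our gain comes from making one prime serve many values of $h$.

Suppose that $a$ generates a subgroup of order $d$ and index $t$ in $\F_q^\times$. By Weil's bound this subgroup contains many runs of $m\asymp\log q/\log 2t$ consecutive residues. If the block $N+1,\dots,N+H$ passes through such a run, then $q$ covers a proportion $1/d$ of the exponents for $m$ different values of $h$. Roughly one prime in $t^2$ has index divisible by $t$, so the sum of $m/d$ over the primes $q\le x$ is at least of order
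$$\sum_{q\le x}\frac{\log q}{q}\sum_{t\le q^{1/10}}\frac1{t\log 2t}\asymp\log x\,\log\log x.$$
With $x\asymp\log X$, the divergence of the inner sum produces the factor $\log_3X$. We choose the runs at random, and a variance estimate shows that almost all exponents $k$ benefit equally. Non-uniform random residue classes are familiar from work on prime gaps, such as \cite{fgkmt}. The surviving pairs are handled by the translation lemma of \cite{lg} and \cite{rad}, which we reprove in Appendix \ref{sieve-app} with the ranges that we need.

\section{Proof of Theorems \ref{main} and \ref{classical}}\label{proof}

Fix $K$ and $\eps$, and let $X$ be large. Implied constants in this section may depend on $K$ and $\eps$, and $o(1)$ refers to $X\to\infty$. The letter $q$ denotes a prime, and $e(\theta):=e^{2\pi i\theta}$. Put
$$x:=\frac\eps5\log X,\qquad R:=\lfloor K\log X\rfloor+1,\qquad \mathcal Q:=\{q: x^{1/8}<q\le x^{1/4}\},$$
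so that $x\le R\ll x$. Let $\mathcal A$ be the set of pairs of integers $(a,j)$ with $2\le a\le K$ and $1\le|j|\le K$. The two theorems differ only in the choice of one parameter:
\begin{equation}\label{U}
U:=\begin{cases}x^{1/100}&\text{for Theorem \ref{main}},\\ (\log x)^{1/20}&\text{for Theorem \ref{classical}}.\end{cases}
\end{equation}
We set $M:=\log\log U$. Thus $M\sim\log_3X$ in the first case and $M\sim\log_4X$ in the second. In both cases our task is to find a block of length $\gg M\log x/\log M$.

For the next three lemmas we fix $(a,j)\in\mathcal A$. For $q\in\mathcal Q$, let $\Gamma_q$ be the subgroup of $\F_q^\times$ generated by $a$, let $d_q$ be its order, and let $t_q:=(q-1)/d_q$ be its index. Define
$$m_q:=\max\left(1,\left\lfloor\frac{\log q}{10\log 2t_q}\right\rfloor\right).$$
Then
\begin{equation}\label{m-size}
\frac{\log q}{20\log 2t_q}\le m_q\le\log x,
\end{equation}
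and
\begin{equation}\label{m-small}
m_q\,t_q^{m_q}\le(2t_q)^{m_q}\le q^{1/10}\qquad\text{whenever }m_q\ge2.
\end{equation}
The runs of length $m_q$ in the coset $j\Gamma_q$ begin at the points of the set
$$Y_q:=\{y\in\F_q:\ y,\ y+1,\ \dots,\ y+m_q-1\in j\Gamma_q\}.$$
We first show that such runs exist, and that the exponents which occur in them are well distributed.

\begin{lemma}\label{runs}
Let $q\in\mathcal Q$. Then $Y_q$ is non-empty, and the non-negative function
$$f_q(k):=\frac{d_q}{m_q|Y_q|}\sum_{i=0}^{m_q-1}1_{Y_q}(ja^k-i)$$
has an expansion
$$f_q(k)=1+\sum_{\nu=1}^{d_q-1}\widehat f_q(\nu)\,e(\nu k/d_q)\qquad\text{with}\qquad|\widehat f_q(\nu)|\le2q^{-2/5}.$$
If $m_q=1$, then $f_q$ is identically $1$.
\end{lemma}

\begin{proof}
We drop the subscript $q$. If $m=1$ then $Y=j\Gamma$ and $f=1$, so assume that $m\ge2$. We extend every character of $\F_q^\times$, including the trivial one, by the value $0$ at $0$. Weil's bound \cite[Theorem 5.41]{ln} implies that
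\begin{equation}\label{weil}
\Bigl|\sum_{y\in\F_q}\prod_{l=0}^{m-1}\chi_l(y+l)\Bigr|\le m\sqrt q
\end{equation}
for any characters $\chi_0,\dots,\chi_{m-1}$ which are not all trivial. (If exactly $m'$ of them are non-trivial, it gives $(m'-1)\sqrt q+m-m'$.) If they are all trivial, the sum equals $q-m$.

Let $\Gamma^\perp$ be the group of the $t$ characters which are trivial on $\Gamma$. Then $1_{j\Gamma}=t^{-1}\sum_{\chi\in\Gamma^\perp}\overline{\chi(j)}\chi$. Hence for any character $\psi$ and any $0\le i<m$,
\begin{equation}\label{expand}
\sum_{y\in Y}\psi(y+i)=\frac1{t^m}\sum_{\chi_0,\dots,\chi_{m-1}\in\Gamma^\perp}\ \sum_{y\in\F_q}\psi(y+i)\prod_{l=0}^{m-1}\overline{\chi_l(j)}\,\chi_l(y+l).
\end{equation}
Taking $\psi$ trivial, we see that $|Y|$ differs from $qt^{-m}$ by at most $m\sqrt q$. By \eqref{m-small} we have $m\sqrt q\le q^{-2/5}\cdot qt^{-m}$. It follows that
$$|Y|\ge\tfrac12qt^{-m}>0\qquad\text{and}\qquad m\sqrt q\le2q^{-2/5}|Y|.$$

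Now let $0\le\nu<d$, and extend the character $a^k\mapsto e(-\nu k/d)$ of $\Gamma$ to a character $\psi$ of $\F_q^\times$. The map $k\mapsto ja^k$ is a bijection from $\Z/d\Z$ to $j\Gamma$, and $j\Gamma$ contains $Y+i$ for $0\le i<m$. Therefore
$$\widehat f(\nu):=\frac1d\sum_{k\in\Z/d\Z}f(k)e(-\nu k/d)=\frac{\overline{\psi(j)}}{m|Y|}\sum_{i=0}^{m-1}\sum_{y\in Y}\psi(y+i).$$
For $\nu=0$ this equals $1$. For $\nu\ne0$ we have $\psi\notin\Gamma^\perp$, so $\psi\chi_i$ is non-trivial in every term of \eqref{expand}. Then \eqref{weil} gives $|\widehat f(\nu)|\le m\sqrt q/|Y|\le2q^{-2/5}$.
\end{proof}

The amount of covering received by the exponent $k$, and its mean value, will be measured by
$$Z_{a,j}(k):=\sum_{q\in\mathcal Q}\frac{m_q}{d_q}f_q(k),\qquad\mu_a:=\sum_{q\in\mathcal Q}\frac{m_q}{d_q}.$$
An individual $f_q$ may vanish for nearly all $k$. The sum is nevertheless concentrated.

\begin{lemma}\label{variance}
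We have $\sum_{0\le k<R}(Z_{a,j}(k)-\mu_a)^2\ll R$.
\end{lemma}

\begin{proof}
By Lemma \ref{runs} we may write
$$Z_{a,j}(k)-\mu_a=\sum_\theta\gamma(\theta)e(\theta k),$$
where $\theta$ runs over the non-zero elements of $\Q/\Z$ with denominator at most $x^{1/4}$. Only the primes with $m_q\ge2$ contribute, and for these \eqref{m-small} gives
$$\frac{m_q}{d_q}=\frac{m_qt_q}{q-1}\le2q^{-9/10}.$$
Suppose that $\theta$ has denominator $g$ in lowest terms. A prime $q$ contributes at most one term to $\gamma(\theta)$, and contributes only if $g$ divides $d_q$, which forces $q\equiv1\pmod g$. Hence
$$|\gamma(\theta)|\le4\sum_{n\ge1}(gn+1)^{-13/10}\ll g^{-13/10},$$
and so $\sum_\theta|\gamma(\theta)|^2\ll\sum_g g\cdot g^{-13/5}\ll1$. The points $\theta$ are $x^{-1/2}$-separated modulo $1$. The dual form of the large sieve inequality \cite{mv} now gives
$$\sum_{0\le k<R}\Bigl|\sum_\theta\gamma(\theta)e(\theta k)\Bigr|^2\le(R+x^{1/2})\sum_\theta|\gamma(\theta)|^2\ll R,$$
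as required.
\end{proof}

The next lemma is the only place where the choice \eqref{U} matters.

\begin{lemma}\label{mass}
There is a constant $c_1=c_1(K)>0$ such that $\mu_a\ge c_1M\log x$.
\end{lemma}

\begin{proof}
For every positive integer $t$ we have
$$\sum_{u\mid t}\frac{\varphi(u)}{\log2u}\ll\frac t{\log2t}.$$
Indeed, the divisors $u\le t^{1/4}$ contribute $O(t^{1/2})$. For the others we use $\log2u\ge\frac14\log2t$ and $\sum_{u\mid t}\varphi(u)=t$. Together with \eqref{m-size}, this gives
\begin{equation}\label{swap}
\mu_a\gg\sum_{q\in\mathcal Q}\frac{\log q}q\cdot\frac{t_q}{\log2t_q}\gg\sum_{u\le U}\frac{\varphi(u)}{\log2u}\sum_{\substack{q\in\mathcal Q\\ u\mid t_q}}\frac{\log q}q.
\end{equation}

As in Hooley \cite{hooley}, we detect the condition $u\mid t_q$ in the splitting field $F_u$ of $T^u-a$ over $\Q$, whose degree $n_u$ is at most $u\varphi(u)$. Let $u\le U$ and $q\in\mathcal Q$, so that $q\nmid au$. If $q$ splits completely in $F_u$, then $T^u-a$ has $u$ distinct roots in $\F_q$. Hence $u\mid q-1$ and $a^{(q-1)/u}\equiv1\pmod q$, which means that $u\mid t_q$.

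We apply Corollary \ref{kummer}, using part (i) if $U=x^{1/100}$ and part (ii) if $U=(\log x)^{1/20}$. Uniformly for $u\le U$, each interval $(w,2w]\subset(x^{1/8},x^{1/4}]$ contains $\gg w/(n_u\log w)$ primes which split completely in $F_u$. There are $\gg\log x$ disjoint intervals of this form, so the inner sum in \eqref{swap} is $\gg\log x/(u\varphi(u))$. Therefore
$$\mu_a\gg\log x\sum_{u\le U}\frac1{u\log2u}\gg M\log x,$$
which is the claim.
\end{proof}

We can now build the partial covering. Put
$$H:=\left\lfloor\frac{c_1}{4|\mathcal A|}\cdot\frac{M\log x}{\log M}\right\rfloor,\qquad W:=\prod_{q\le x}q.$$
For large $X$ we have $H\ge\log x$, and Chebyshev's bound gives $W\le4^x$. Let $\mathcal T$ be the set of quadruples of integers $(a,j,h,k)$ with $(a,j)\in\mathcal A$, $1\le h\le H$ and $0\le k<R$.

\begin{lemma}\label{cover}
There is a residue class $b$ modulo $W$ such that $b+h-ja^k$ is coprime to $W$ for only $O(x/\log M)$ quadruples $(a,j,h,k)\in\mathcal T$.
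\end{lemma}

\begin{proof}
We choose the residues $b_q$ of $b$ modulo the primes $q\le x$ independently at random. If $q\notin\mathcal Q$, we take $b_q$ uniform in $\F_q$. If $q\in\mathcal Q$, we first choose a pair in $\mathcal A$ and an integer $h_0\in(-H,H]$, uniformly and independently. We then choose $y$ uniformly from the set $Y_q$ belonging to that pair, and put $b_q:=y-h_0$.

Fix $(a,j,h,k)\in\mathcal T$ and $q\in\mathcal Q$, and let $d_q,m_q,Y_q,f_q$ refer to the pair $(a,j)$. The congruence $b_q+h\equiv ja^k\pmod q$ holds if the chosen pair is $(a,j)$ and, for some $0\le i<m_q$, we have $h_0=h-i$ and $y=ja^k-i$. These events are disjoint for different $i$. Also each $h-i$ lies in $(-H,H]$, because $m_q\le H$. Hence
$$\mathbb P\bigl(q\mid b+h-ja^k\bigr)\ge\frac1{2H|\mathcal A|}\sum_{i=0}^{m_q-1}\frac{1_{Y_q}(ja^k-i)}{|Y_q|}=\frac1{2H|\mathcal A|}\cdot\frac{m_q}{d_q}f_q(k).$$
Since $\sum_{q\in\mathcal Q}1/q=O(1)$, Mertens' theorem shows that the product of $1-1/q$ over the other primes $q\le x$ is $O(1/\log x)$. By independence,
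$$\mathbb P\bigl(\gcd(b+h-ja^k,W)=1\bigr)\ll\frac1{\log x}\exp\left(-\frac{Z_{a,j}(k)}{2H|\mathcal A|}\right).$$

If $Z_{a,j}(k)\ge\mu_a/2$, the exponential is at most $1/M$, by Lemma \ref{mass} and the definition of $H$. By Lemmas \ref{variance} and \ref{mass}, the number of $0\le k<R$ with $Z_{a,j}(k)<\mu_a/2$ is $O(R/\mu_a^2)=O(R/M)$. For these $k$ we bound the exponential by $1$. The expected number of quadruples for which $b+h-ja^k$ is coprime to $W$ is therefore
$$\ll\frac{HR}{M\log x}\ll\frac x{\log M}.$$
Some choice of $b$ does at least as well as the expectation.
\end{proof}

It remains to cover the surviving quadruples and to place the block. Let $J\subset[1,X]$ be an interval of length $X^\eps=e^{5x}$. There are only $O(x)$ numbers $ja^k$ with $(a,j)\in\mathcal A$ and $0\le k<R$. So $J$ contains a closed interval $J'$ of length $e^{4x}$ whose distance from each of them exceeds $e^x$. Let $b$ be the least integer of $J'$ in the residue class given by Lemma \ref{cover}, and put
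$$S:=\{ja^k-h:\ (a,j,h,k)\in\mathcal T,\ \gcd(b+h-ja^k,W)=1\}.$$
Then $|S|=o(x)$, and all elements of $S$ have absolute value $e^{O(x)}$. By Theorem \ref{translate} there is an integer $1\le v\le e^x$ such that, with $N:=b+Wv$, each number $N-s$ with $s\in S$ is divisible by a prime not exceeding $e^{\sqrt x}$.

For every other quadruple in $\mathcal T$, the number $N+h-ja^k$ is divisible by a prime $q\le x$, since $N\equiv b\pmod W$. Moreover $W+We^x+H<e^{4x}$, so the block $N+1,\dots,N+H$ lies in $J'$. Thus for every $(a,j,h,k)\in\mathcal T$, the number $|N+h-ja^k|$ exceeds $e^x$ and has a prime factor at most $e^{\sqrt x}$. It is therefore composite. As $H\gg M\log x/\log M$, both theorems follow. \qed

\section{Remarks}\label{remarks}

Theorem \ref{main} can also be read as a statement about digits. Every integer in the block which it produces has the property that changing any one of its digits, in any base up to $K$, yields a composite number.

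We used far less than the full strength of ERH. The proof needs only $\log\log U\gg\log\log x$. It would therefore be enough to have Corollary \ref{kummer} for $u\le\exp((\log w)^\kappa)$, with any fixed $\kappa>0$.

One could go further with better information on the prime factors of $a^d-1$. If this number typically has about $\log d$ primitive prime factors, as is expected, then one should have
\begin{equation}\label{hyp}
\sum_{q>x,\ d_q\le x^{1/4}}\frac1{d_q}\gg(\log x)^2.
\end{equation}
The primes in this sum have product at most $a^{\sqrt x}$, so they can be added to $W$ and used in Lemma \ref{cover} with $m_q=1$. The argument for the single pair $(a,1)$ then runs with $M=\log x$, and shows that \eqref{hyp} implies $G_a(X)\gg_a(\log_2X)^2/\log_3X$. We do not know how to prove \eqref{hyp}.

Even this is probably far from the truth. On average $O(H)$ of the numbers $N+h-a^k$ with $1\le h\le H$ and $a^k\le X$ are prime, so a Poisson heuristic suggests that $G_a(X)$ is at least of order $\log X$. Our method does not approach such a bound.

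\appendix

\section{A translation lemma}\label{sieve-app}

The following result is essentially \cite[Lemma 3.1]{rad}, which extends \cite[Proposition 1.2]{lg} to large shifts. The weights and the method of proof come from those papers. We give the details because our ranges for $W$ and $S$ are wider.

\begin{theorem}\label{translate}
There is an absolute constant $\delta>0$ such that the following holds for all large $x$. Let $b$ and $W$ be integers with $1\le W\le e^{x^2}$. Let $S$ be a set of at most $\delta x$ integers, each of absolute value at most $e^{x^2}$. Then there is an integer $1\le v\le e^x$ such that, for every $s\in S$, the number $b+Wv-s$ is divisible by a prime in $(x^6,e^{\sqrt x}]$.
\end{theorem}

\begin{proof}
We will take $\delta\le1$. Write $S=\{s_1,\dots,s_r\}$, where we may assume that $r\ge1$, and put $L_i(v):=b+Wv-s_i$. Set
$$z:=x^6,\qquad w:=e^{\sqrt x},\qquad\sigma:=\frac1{\log w},\qquad D:=e^{x/8},\qquad V:=\lfloor e^x\rfloor.$$
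Let $P$ be the product of the primes in $(z,w]$ which do not divide $W\prod_{i<l}(s_i-s_l)$. At most $x^4$ primes have been omitted, and their reciprocals sum to at most $x^{-2}$. Modulo each prime $p\mid P$, every $L_i$ has exactly one root, and these roots are distinct.

\smallskip
\emph{The coefficients.} Put
$$\Pi(u):=\prod_{p\mid P}\Bigl(1+\frac{p^u}{p-1}\Bigr),\qquad B:=\sum_{\substack{d\mid P\\ d>1}}\frac1{\varphi(d)\log d}=\int_0^\infty(\Pi(-u)-1)\,du.$$
For $1/\log w\le u\le1/\log z$, Mertens' estimates give
$$\log\Pi(-u)\ge\sum_{z<p\le e^{1/u}}\frac{1-u\log p}p-O(1)\ge\log\frac1{u\log z}-O(1).$$
Integrating over this range and using $\log(\log w/\log z)\asymp\log z$, we obtain $B\ge B_0$ for an absolute constant $B_0>0$. We take $\delta:=\min(1,B_0/64)$.

Define $\lambda(1):=1$, and $\lambda(d):=-1/(B\log d)$ for the divisors $d>1$ of $P$. For large $x$ the function $|\lambda(d)|$ is at most $1$ and is non-increasing in $d$. By construction,
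\begin{equation}\label{cancel}
\sum_{d\mid P}\frac{\lambda(d)}{\varphi(d)}=0,\qquad\sum_{d\mid P}\frac{|\lambda(d)|}{\varphi(d)}=2.
\end{equation}
Since $p^\sigma\le1+2\sigma\log p$ for $p\le w$, we have $\Pi(\sigma)\ll\log w/\log z$. Hence
\begin{equation}\label{rankin}
\sum_{\substack{d\mid P\\ d>1}}\frac{|\lambda(d)|d^\sigma}{\varphi(d)}=1+\frac1B\int_0^\sigma(\Pi(u)-1)\,du\le2.
\end{equation}

Let $A:=\sum_{d\mid P}\lambda(d)^2/\varphi(d)\ge1$. Let $\xi_1,\dots,\xi_r$ be independent random divisors of $P$, each equal to $d$ with probability $\lambda(d)^2/(A\varphi(d))$. From \eqref{rankin} and the inequality $d^\sigma-1\le\sigma d^\sigma\log d$ we get $\mathbb E\,\xi_i^\sigma\le1+2\sigma/B$. Markov's inequality then gives
\begin{equation}\label{tail}
\mathbb P\bigl(\xi_1\cdots\xi_r>\sqrt D\bigr)\le\exp\Bigl(\frac{2r\sigma}B-\frac{\sigma x}{16}\Bigr)\le e^{-\sqrt x/32}.
\end{equation}
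The monotonicity of $|\lambda|$ gives $\mathbb P(p\mid\xi_i)\le1/(p-1)$. So the $\xi_i$ are pairwise coprime with probability $1-O(r^2/z)$. Let $\mathcal D$ be the set of tuples $\mathbf d=(d_1,\dots,d_r)$ of pairwise coprime divisors of $P$ whose product $[\mathbf d]$ is at most $D$. We have shown that
\begin{equation}\label{most}
\mathbb P\bigl((\xi_1,\dots,\xi_r)\in\mathcal D\bigr)=1-o(1).
\end{equation}

\smallskip
\emph{Near orthogonality.} For $p\mid P$ and $\mathbf d\in\mathcal D$, put
$$\psi_{i,p}(v):=\frac{1-p\,1_{p\mid L_i(v)}}{p-1},\qquad\Psi_{\mathbf d}:=\prod_{i=1}^r\prod_{p\mid d_i}\psi_{i,p}.$$
We claim that, uniformly for real coefficients with $|\alpha_{\mathbf d}|\le1$,
\begin{equation}\label{orth}
\frac1V\sum_{v=1}^V\Bigl(\sum_{\mathbf d\in\mathcal D}\alpha_{\mathbf d}\Psi_{\mathbf d}(v)\Bigr)^2=(1+o(1))\sum_{\mathbf d\in\mathcal D}\frac{\alpha_{\mathbf d}^2}{\varphi([\mathbf d])}+O(e^{-x/4}).
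\end{equation}
Each $n\mid P$ is the product of $r^{\omega(n)}\le n$ tuples, so $|\mathcal D|\le D^2$. Each function $\Psi_{\mathbf d}\Psi_{\mathbf d'}$ is bounded by $1$ and has period at most $D^2$. Replacing the average over $v\le V$ by the average modulo $P$ therefore costs $O(D^6/V)=O(e^{-x/4})$.

Modulo $p$, the functions $\psi_{i,p}$, $\psi_{i,p}^2$ and $\psi_{i,p}\psi_{l,p}$ (for $i\ne l$) have means $0$, $(p-1)^{-1}$ and $-(p-1)^{-2}$ respectively. By the Chinese remainder theorem, $\Psi_{\mathbf d}\Psi_{\mathbf d'}$ has mean zero unless $[\mathbf d]=[\mathbf d']$. If $[\mathbf d]=n$, then $\Psi_{\mathbf d}^2$ has mean $1/\varphi(n)$. The absolute values of the means of $\Psi_{\mathbf d}\Psi_{\mathbf d'}$, summed over $\mathbf d'\ne\mathbf d$, total
$$\frac1{\varphi(n)}\Bigl(\prod_{p\mid n}\Bigl(1+\frac{r-1}{p-1}\Bigr)-1\Bigr)=\frac{o(1)}{\varphi(n)},$$
because $r,\omega(n)\le x$ and $p>x^6$. The claim follows from $2|\alpha_{\mathbf d}\alpha_{\mathbf d'}|\le\alpha_{\mathbf d}^2+\alpha_{\mathbf d'}^2$.

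\smallskip
\emph{The weight.} Write $\lambda(\mathbf d):=\prod_i\lambda(d_i)$, and let $\Phi:=\sum_{\mathbf d\in\mathcal D}\lambda(\mathbf d)\Psi_{\mathbf d}$. By \eqref{most} and \eqref{orth},
\begin{equation}\label{total}
\frac1V\sum_{v=1}^V\Phi(v)^2=(1+o(1))A^r.
\end{equation}
If $L_i(v)$ is coprime to $P$, then $\psi_{i,p}(v)=1/(p-1)$ for all $p\mid P$. Summing over the $i$th coordinate, we find in this case that $\Phi(v)=\Phi_i(v)$, where
$$\Phi_i:=\sum_{\substack{\mathbf d\in\mathcal D\\ d_i=1}}\eta([\mathbf d])\lambda(\mathbf d)\Psi_{\mathbf d},\qquad\eta(n):=\sum_{\substack{d\mid P,\ d\le D/n\\ \gcd(d,n)=1}}\frac{\lambda(d)}{\varphi(d)}.$$
For $n\le D$ the last sum includes $d=1$. By \eqref{cancel}, $\eta(n)$ is therefore the sum of $|\lambda(d)|/\varphi(d)$ over the omitted divisors, and lies in $[0,1]$. If $n\mid P$ and $n\le\sqrt D$, then \eqref{cancel}, \eqref{rankin} and the monotonicity of $|\lambda|$ give
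$$\eta(n)\le2D^{-\sigma/2}+\sum_{p\mid n}\frac2{p-1}\le\frac1x.$$
Hence, by \eqref{tail} and \eqref{orth},
$$\frac1V\sum_{v=1}^V\Phi_i(v)^2\ll A^{r-1}\bigl(x^{-2}+e^{-\sqrt x/32}\bigr)+e^{-x/4}\ll A^rx^{-2}.$$
Summing over $i\le r\le x$ and comparing with \eqref{total}, we find $1\le v\le V$ with $\Phi(v)^2>\sum_i\Phi_i(v)^2$. For this $v$, no $L_i(v)$ is coprime to $P$.
\end{proof}

\section{Split primes in Kummer fields}

For a finite Galois extension $F/\Q$, let $\pi_F(w)$ be the number of primes $q\le w$ which split completely in $F$. We use the following forms of the Chebotarev density theorem.

\begin{theorem}[Lagarias--Odlyzko]\label{cheb}
Let $F/\Q$ be Galois of degree $n>1$, with discriminant of absolute value $\Delta$. The following hold with absolute constants.
\begin{itemize}
\item[(i)] If $\zeta_F$ satisfies the Riemann hypothesis, then for $w\ge2$,
$$\pi_F(w)=\frac{\Li(w)}n+O\Bigl(\sqrt w\Bigl(\frac{\log\Delta}n+\log w\Bigr)\Bigr).$$
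\item[(ii)] Without any hypothesis, if $\log w\ge10n(\log\Delta)^2$, then
$$\Bigl|\pi_F(w)-\frac{\Li(w)}n\Bigr|\le\frac{\Li(w^\beta)}n+O\Bigl(w\exp\bigl(-c_0\sqrt{(\log w)/n}\,\bigr)\Bigr)$$
with $c_0>0$. The first term on the right is present only if $\zeta_F$ has an exceptional zero $\beta$, and then $1-\beta\gg\min(1/\log\Delta,\ \Delta^{-1/n})$.
\end{itemize}
\end{theorem}

\begin{proof}
See \cite[Theorems 1.1, 1.3 and 1.4]{lo}, and \cite[Th\'eor\`eme 4]{serre} for this form of (i). The bound for $\beta$ is due to Stark.
\end{proof}

\begin{corollary}\label{kummer}
Fix $a\ge2$. Let $F_u$ be the splitting field of $T^u-a$ over $\Q$, and let $n_u$ be its degree. As $w\to\infty$, we have $\pi_{F_u}(w)=(1+o(1))\Li(w)/n_u$ uniformly
\begin{itemize}
\item[(i)] for $u\le w^{1/10}$, using ERH;
\item[(ii)] for $u\le(\log w)^{1/10}$, without using ERH.
\end{itemize}
\end{corollary}

\begin{proof}
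If $F_u=\Q$, this is the prime number theorem. Otherwise, note that $n_u\le u^2$ and that only primes dividing $au$ can ramify. For a Galois field of degree $n$, the quantity $\Delta^{1/n}$ is at most $n$ times the product of the ramified primes \cite[Proposition 6]{serre}. Thus $\Delta^{1/n_u}\le au^3$.

In case (i), the error term in Theorem \ref{cheb}(i) is $O_a(\sqrt w\log w)$, while the main term is $\gg w^{4/5}/\log w$.

In case (ii), we have $n_u\le(\log w)^{1/5}$, $n_u(\log\Delta)^2\ll_a(\log w)^{7/10}$ and $1-\beta\gg_a(\log w)^{-3/10}$. So Theorem \ref{cheb}(ii) applies for large $w$, with total error $O(w\exp(-c_0(\log w)^{2/5}))$. The main term is $\gg w/(\log w)^{6/5}$.
\end{proof}

\end{document}
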